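\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The growth exponent of measures defined by polynomial equations over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the growth at infinity of the canonical measure on a fiber of a polynomial map $k^m\to k^r$ of degree at most $d$, where $k$ is a local field of any characteristic. Taylor, Varadarajan, Virtanen and Weisbart \cite{TVVW} showed that over a stably non-critical value the ball of radius $R$ has measure $O(R^{m-r+\gamma})$ for some $\gamma$, and asked whether $\gamma=0$ is always possible. It is not, but $\gamma$ can be chosen independently of the polynomials and of the number of variables. For geometrically smooth fibers we give an explicit $\gamma$, and show that the best possible one is $\exp\big((1/e+o(1))rd\big)$ as $d\to\infty$. An exponent independent of $m$, necessarily larger, exists for all non-critical values, stable or not, and in characteristic $0$ for every fiber whose measure is locally finite.
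\end{abstract}
\tableofcontents

\section{Introduction}

Let $k$ be a local field of any characteristic, other than $\mathbb C$, and let $K$ be its algebraic closure. Let $\ff=(f_1,\dots,f_r)\colon k^m\to k^r$ be a polynomial map of degree at most $d$ with $df_1\wedge\dots\wedge df_r\not\equiv0$. The smooth part of the level set $L_\cc=\ff^{-1}(\cc)$ carries a canonical measure $\mu_\cc=\mu_{\ff,\cc}$, written $\delta(\ff-\cc)$ in analysis and physics. We regard it as a Borel measure on $k^m$. It is \emph{tempered} if the measure of the closed ball $B_R$ about the origin grows at most polynomially in $R$. This paper is about the rate of that growth.

\begin{defn}[growth exponent]
A number $\gamma$ is a {\bf growth exponent} of $\mu_\cc$ if there is a constant $A$ with
\[
\mu_\cc(B_R)\le AR^{m-r+\gamma}\qquad(R\ge1).
\]
It is {\bf uniform at $\cc$} if one constant $A$ serves for all $\mu_{\cc'}$ with $\cc'$ near $\cc$.
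\end{defn}

A critical point of $\ff$ is a point where the $df_i$ are linearly dependent. The value $\cc$ is \emph{non-critical} if it is not the image of a critical point in $k^m$, and \emph{stably non-critical} if all nearby values are non-critical. It is \emph{geometrically non-critical} if it is not the image of a critical point in $K^m$.

Igusa and Raghavan \cite{IR} proved temperedness at non-critical values for $k=\mathbb R$ and $r=1$, and Virtanen and Weisbart \cite{VW} treated quadratic forms over non-archimedean fields. The main theorem of \cite{TVVW} states that a uniform growth exponent exists at every stably non-critical value, for all $k$ and $r$. It gives no value for $\gamma$, and \cite[\S2.1]{TVVW} leaves open whether $\gamma=0$ always works.

That proof bounds the gradient from below at each point of $L_\cc$, by means of H\"ormander's form \cite{Hor} of the {\L}ojasiewicz inequality. The effective versions of this inequality (\cite{Bro}, \cite{Kol}, \cite{JKS}, and \cite{KSS} for real points) lead to values of $\gamma$ that are exponential in $m$. The example of Masser and Philippon (see \cite{Bro}) shows that pointwise bounds cannot do better. In characteristic $0$, volumes of large balls can also be studied by resolution of singularities \cite{CT}, the answer being expressed through the data of a resolution. In characteristic $p$, the recent estimates of \cite{AGKS} for push-forwards of measures are uniform in the residue field, but leave the dependence on the radius unspecified. We know of no earlier bound for $\gamma$ that is independent of $m$.

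Our main result gives such a bound and determines its size.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[a)] If $\cc$ is geometrically non-critical, then
\[
\gamma=r\,d^{2r}e^{r(d+2)/e}
\]
is a growth exponent of $\mu_\cc$. It is uniform at $\cc$ if $\cc$ lies outside the Zariski closure of the set of critical values of $\ff$ on $K^m$.
\item[b)] For every $\varepsilon>0$ there is $d_0$ with the following property. For all $k$, all $r$ and all $d\ge d_0$, there are $m$ and a map $\ff$ of degree at most $d$, without critical points in $K^m$, such that $\mu_{\bf 0}$ has no growth exponent smaller than $e^{(1/e-\varepsilon)rd}$.
\end{enumerate}
\end{thm}

Thus, if $\gamma_k(r,d)$ is the infimum of the exponents valid for all $m$, $\ff$ and geometrically non-critical $\cc$, then
\[
\lim_{d\to\infty}\frac{\log\gamma_k(r,d)}{rd}=\frac1e,\qquad\text{uniformly in $r$ and $k$.}
\]
The independence of $m$ survives when smoothness is assumed only at the points of $k^m$, and in characteristic $0$ it needs no smoothness at all.

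\begin{thm}\label{thm:rational}
There is a number $\gamma'$, depending only on $k$, $r$ and $d$, such that:
\begin{enumerate}
\item[a)] if $\cc$ is non-critical, then $\gamma'$ is a growth exponent of $\mu_\cc$;
\item[b)] if $\cc$ is stably non-critical, then $\gamma'$ is uniform at $\cc$;
\item[c)] if $k$ has characteristic $0$ and $\mu_\cc$ is finite on compact subsets of $k^m$, then $\gamma'$ is a growth exponent of $\mu_\cc$.
\end{enumerate}
\end{thm}

\begin{rem}
Temperedness with \emph{some} exponent could be obtained in a) from the inequalities of \cite{TVVW}, and in c) from resolution of singularities. What is new is that the exponent depends only on $k,r,d$. It cannot be taken to be the exponent of Theorem \ref{thm:main}. Already for $r=1$, it must grow at least like $2^{cd^2}$ for non-archimedean $k$, and like $2^{2^{cd}}$ for $k=\mathbb R$, with $c>0$ (Proposition \ref{prop:worse}).
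\end{rem}

\begin{rem}
We do not determine $\gamma_k(r,d)$ exactly, nor the true order of $\gamma'$. We do not know whether c) holds in characteristic $p$. The constant $A$ depends on $\ff$, and our proofs do not compute it.
\end{rem}

We replace the pointwise lower bound for the gradient by an upper bound for the volume of the set where the gradient is small (Proposition \ref{prop:H2}). This comes from an interpolation determinant, in the tradition of \cite{BP}. The determinant is compared with the volume of a simplex, as in the inequality of de Fernex, Ein and Musta\c t\u a between multiplicity and log canonical threshold \cite{dFEM2}. The number $1/e$ enters through the inequality $x\le e^{x/e}$. Theorem \ref{thm:rational} also uses the small subalgebras of Ananyan and Hochster \cite{AH}.

\section{Canonical measures and the generalized gradient}

We use the normalized absolute value of $k$, extended to $K$, and maximum norms. We write $\vol$ for the usual Haar (outer) measure on $k^n$. A disc of radius $\rho$ in $K$ meets $k$ in a set of measure at most $2\rho$. Implied constants may depend on $k$ and on the polynomials, but not on $R$, $T$, $\delta$ or $\cc'$.

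For a set $J$ of $r$ coordinates, let $\partial_J$ be the corresponding minor of the Jacobian matrix of $\ff$, and let $\pi_J\colon k^m\to k^{m-r}$ forget these coordinates. The generalized gradient is $\nabla\ff=(\partial_J)_J$. Where $\partial_J\ne0$, the map $\pi_J$ is a local chart of $L_\cc$ in which $\mu_\cc$ has density $\abs{\partial_J}^{-1}$. By Bezout's theorem each fiber of $\pi_J$ contains at most $d^r$ such points (see \cite[\S\S2.1, 5]{TVVW}). Hence, if $S$ is a Borel set on which $\norm{\nabla\ff}\ge\Delta>0$, then
\begin{equation}\label{eq:basic}
\mu_\cc(S)\le d^r\Delta^{-1}\sum_J\vol\pi_J(S).
\end{equation}
If $\ff=\varphi\circ g$, then on the open set where $g$ is submersive we have
\begin{equation}\label{eq:fubini}
\mu_{\ff,\cc}=\int\mu_{g,y}\,d\mu_{\varphi,\cc}(y).
\end{equation}
This is Fubini's theorem in local coordinates in which $g$ and $\varphi$ are projections.

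\begin{lem}\label{lem:lagrange}
If $\norm{\nabla\ff(x)}\le\delta^r$, there is $w\in k^r$ of norm $1$, with one coordinate equal to $1$, such that $\norm{\sum_l w_l\,df_l(x)}\le\delta$.
\end{lem}

\begin{proof}
Apply Gaussian elimination to the rows $df_l(x)$ in order, taking as pivot a largest entry of the current row. When it is used, each row has the form $\sum w_l\,df_l(x)$ with $\norm w\ge1$. Either one of these rows is zero, or the product of the pivots is a minor up to sign. So one of them has norm at most $\delta$. Divide $w$ by its largest coordinate.
\end{proof}

\section{Inequalities over valued fields}

In this section $\Omega$ is an algebraically closed field with a valuation $v$, whose values lie in an ordered real vector space $\Gamma$. For a tuple, $v$ denotes the minimum over the coordinates. We write $\xi_{>i}$ for $(\xi_{i+1},\dots,\xi_n)$. To \emph{adjoin a Gauss variable} $\zeta$ means to put $v(\sum c_l\zeta^l)=\min v(c_l)$ on $\Omega[\zeta]$ and to extend $v$ to the algebraic closure of $\Omega(\zeta)$. The values remain in $\Gamma$.

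\begin{defn}
Let $E\subset\Omega$ be a subfield, $x\in\Omega$ and $b\in\Gamma$. We say that $x$ has \emph{depth at most $b$} over $E$, and write $\dep(x/E)\le b$, if $v(x-c)\le b$ for every $c\in\Omega$ algebraic over $E$.
\end{defn}

\subsection{Interpolation determinants}

Fix a subfield $E\subset\Omega$, a point $\xi\in\Omega^n$, an element $\lambda>0$ of $\Gamma$ and real numbers $a_1,\dots,a_n$ such that
\begin{equation}\label{eq:depth}
\dep\big(\xi_i/E(\xi_{>i})\big)\le a_i\lambda\qquad(1\le i\le n).
\end{equation}
One should think of $\xi$ as a generic point of a curved box whose sides have valuations $a_i\lambda$. Determinants of bases of polynomials are taken with respect to the monomials.

\begin{lem}\label{lem:det}
Let $(P_l)$ be a basis of the polynomials over $E$ in $n$ variables of degree at most $D$. Suppose that all their coefficients have $v\ge0$, and that $v(P_l(\xi))\ge M\lambda$ for all $l$, where $M\in\mathbb R$. Then
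\[
v\big(\det(P_l)\big)\ge\lambda\sum_{\abs\alpha\le D}\max(0,\,M-a\cdot\alpha).
\]
\end{lem}

\begin{proof}
If $P\in E[X]$ has lexicographic leading term $cX^\alpha$, then $v(P(\xi))\le v(c)+(a\cdot\alpha)\lambda$. To see this, factor $P(X_1,\xi_{>1})$ into linear factors, use \eqref{eq:depth} for $i=1$, and apply induction to the leading coefficient.

Now run Gaussian elimination through the monomials in decreasing lexicographic order, always taking a pivot of least valuation. This preserves the hypotheses, and preserves the determinant up to sign. We arrive at a basis with leading terms $c_\alpha X^\alpha$, $\abs\alpha\le D$. Its determinant is $\pm\prod c_\alpha$, and we have both $v(c_\alpha)\ge0$ and $v(c_\alpha)\ge(M-a\cdot\alpha)\lambda$.
\end{proof}

A pair $(G,H)$ of finite families of polynomials over a field $k_0$ is called \emph{admissible} if $h(H)$ lies in the ideal generated by $G$, for some polynomial $h$ over $k_0$ with $h(0)\ne0$. The family $H$ may be empty. In that case the condition is that $G$ has no common zero over the algebraic closure.

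\begin{prop}\label{prop:key}
Let $(G,H)$ be an admissible pair in $n$ variables, of degrees at most $d$, over a subfield $k_0\subset E$ on which $v$ is trivial. Let $t\in E^\times$ have $v(t)=\tau\ge0$, and let $u$, $\eta$ be tuples from $E$ with $v(u)>0$ and $v(\eta)\ge0$. Suppose that \eqref{eq:depth} holds with all $a_i\ge1/d$, and that
\[
v\big(t^dG(\xi/t)\big)\ge\lambda,\qquad v\big(t^d(H(\xi/t)-u)\big)\ge\lambda,\qquad v(\xi-\eta)\ge\lambda/d.
\]
Then $\lambda\le\Lambda\tau$ for every real $\Lambda>d\prod_i(da_i)$.
\end{prop}

\begin{proof}
Fix a large integer $D$. Give the formal product $G^\beta H^{\beta'}X^\alpha$ the weight $d\abs\beta+d\abs{\beta'}+\abs\alpha$, and consider only products of weight at most $D$. Let $V_{i,j}$ be the $k_0$-span of those with $\abs\beta>i$, or with $\abs\beta=i$ and $\abs\alpha\le j$. Then $V_{i,-1}=V_{i+1,D}$, so these spaces form a filtration of the space $V_{0,D}$ of all polynomials of degree at most $D$.

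By admissibility there is an identity
\[
1=\sum A_lG_l+h_1(H),\qquad h_1(0)=0.
\]
Choose $N$, independent of $D$, at least as large as $d\deg h_1$ and every $d+\deg A_l$. Take a product of weight at most $D-N$ with $\abs\beta=i$ and $\abs\alpha=j$, and multiply it by this identity. Modulo $V_{i,j-1}$, this expresses it by products with the same $\beta$ and $\alpha$ and with larger weight, still at most $D$. Hence $V_{i,j}/V_{i,j-1}$ has a basis consisting of products with $\abs\beta=i$, $\abs\alpha=j$ and weight greater than $D-N$. Together these products form a basis of $V_{0,D}$.

Replace each product in this basis by
\[
Q(X)=G^\beta(H-u)^{\beta'}(X-\eta/t)^\alpha .
\]
This polynomial lies in $E\otimes V_{i,j}$, and its class modulo $E\otimes V_{i,j-1}$ does not involve $\eta/t$. So the determinant of the $Q$'s is $\Psi(u)$, where $\Psi$ is a polynomial over $k_0$ with $\Psi(0)\ne0$. In particular it has valuation $0$.

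The polynomials $P(X)=t^DQ(X/t)$ have coefficients of valuation $\ge0$. They satisfy $v(P(\xi))\ge M\lambda$ with $M=(D-N)/d$. Their determinant has valuation
\[
\tau\sum_{\abs\alpha\le D}(D-\abs\alpha)=\tau\binom{D+n}{n+1}\le\tau\,\frac{(D+n)^{n+1}}{(n+1)!}.
\]
Since $a_i\ge1/d$, every $\alpha$ with $a\cdot\alpha<M$ has $\abs\alpha\le D$. The sum in Lemma \ref{lem:det} is therefore at least
\[
\int_{\mathbb R_+^n}\max(0,M-a\cdot x)\,dx=\frac{M^{n+1}}{(n+1)!\,\prod a_i}.
\]
Thus $\lambda\le\tau\,d\prod(da_i)\cdot\big((D+n)/(D-N)\big)^{n+1}$, and we take $D$ large.
\end{proof}

\subsection{Passage to a small ball}

Proposition \ref{prop:key} requires $\xi$ to lie close to a point $\eta$ with coordinates in $E$. We show that such a point can be adjoined to $E$ without making the thin sides of the box any thinner.

\begin{lem}\label{lem:gauss}
Let $C\subset\Omega$ be algebraically closed and suppose $\dep(x/C)\le b$. If $v(\theta)=0$ and the residue of $\theta$ is transcendental over the residue field of $C(x)$, then $\dep(x/C(\theta))\le b$.
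\end{lem}

\begin{proof}
Let $Q\ne0$ be a polynomial and write $Q(x+X)=\sum q_lX^l$. All roots $c$ of $Q$ satisfy $v(x-c)\le b$ if and only if $v(q_0)\le v(q_l)+lb$ for all $l$.

If $Q$ has coefficients in $C[\theta]$, then $q_l\in C(x)[\theta]$, and $v(q_l)$ is the least valuation of a coefficient of $q_l$. The residue field of $C$ is infinite, so we can specialize $\theta$ to an element of $C$ without changing any $v(q_l)$. The criterion holds for the specialized polynomial, hence for $Q$.
\end{proof}

\begin{lem}\label{lem:thin}
Let $y\in\Omega^n$ and $\sigma\in E^\times$, and put $b=v(\sigma)$. Adjoin Gauss variables $\zeta_1,\dots,\zeta_n$ and put $\eta=y+\sigma\zeta$. After renumbering the coordinates, there is $j$ with $0\le j\le n$ such that:
\begin{enumerate}
\item[a)] for $i>j$, we have $\dep(y_i/E(\eta,y_{>i}))\le b$;
\item[b)] for $i\le j$ and any $b'$, if $\dep(y_i/E(y_{>i}))\le b'$ then $\dep(y_i/E(\eta,y_{>i}))\le b'$.
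\end{enumerate}
\end{lem}

\begin{proof}
Choose a numbering for which a) holds with $j$ as small as possible. Let $C_i$ and $\Omega_i$ be the algebraic closures of $E(y_{>j},\eta_1,\dots,\eta_i)$ and of $\Omega(\zeta_1,\dots,\zeta_i)$. By the choice of $j$, no coordinate of $y$ has depth at most $b$ over $C_n$.

Call $i$ \emph{near} if $v(y_i-c)\ge b$ for some $c\in C_{i-1}$. In that case $\theta=(\eta_i-c)/\sigma$ has residue transcendental over the residue field of $\Omega_{i-1}$. So Lemma \ref{lem:gauss} gives the following statement.
\begin{quote}
$(*)$ If $i$ is near, $x\in\Omega$ and $C_{i-1}\subset C\subset\Omega_{i-1}$, then $\dep(x/C)\le b'$ implies $\dep(x/C(\eta_i))\le b'$.
\end{quote}
If every index is near, b) follows by applying $(*)$ for each index in turn.

Suppose instead that $i$ is the last index that is not near. For each $c\in C_{i-1}$, the quotient $(\eta_i-c)/(y_i-c)$ has residue $1$. Factoring rational functions, we see that $C_{i-1}(\eta_i)$ and $C_{i-1}(y_i)$ have the same residue field. The latter field lies in $\Omega_{i-1}$, so the residue of $\zeta_i$ is not in the residue field of $C_i$. If some $c\in C_i$ had $v(y_i-c)>b$, then $(\eta_i-c)/\sigma\in C_i$ would have the same residue as $\zeta_i$. Hence $\dep(y_i/C_i)\le b$. Applying $(*)$ to the later indices gives $\dep(y_i/C_n)\le b$, a contradiction.
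\end{proof}

\section{H\"ormander's inequality in measure}

\subsection{Generic points}

Fix a non-principal ultrafilter on $\mathbb N$; ``almost all $\nu$'' refers to it. Let $\Omega$ be the ultrapower of $K$, and let $\Gamma$ be the ultrapower of $\mathbb R$ modulo the bounded sequences. For a sequence $\rho$ of positive reals, let $v(\rho)\in\Gamma$ be the class of $(-\log\rho_\nu)$. Then $v(x)=v(\abs x)$ is a valuation on the algebraically closed field $\Omega$, also when $k=\mathbb R$. It is trivial on $K$ and takes every value in $\Gamma$. The next lemma is in the spirit of Hrushovski's pseudo-finite dimensions \cite{Hru}.

\begin{lem}\label{lem:generic}
Let $\delta_\nu\to0$ be positive reals, and put $\lambda=v(\delta)>0$. Let $Y_\nu$ be compact subsets of a fixed ball in $k^n$ with $\vol Y_\nu\ge C^{-1}\delta_\nu^\kappa$, where $\kappa>0$. Let $E\subset\Omega$ be a countable subfield. Then there is $y=(y_\nu)$, $y_\nu\in Y_\nu$, with the following property. For every numbering of the coordinates, every $j\le n$ and every $\varepsilon>0$, there are reals $a_1,\dots,a_j$ with
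\[
\dep(y_i/E(y_{>i}))\le a_i\lambda\quad(i\le j),\qquad a_1+\dots+a_j\le\kappa+\varepsilon.
\]
\end{lem}

\begin{proof}
Represent each element of $E$ by a fixed sequence. Consider a datum consisting of a numbering, an integer $j$, rationals $b_1,\dots,b_j$ with sum greater than $\kappa$, and polynomials $Q_i\in E[X_i,\dots,X_n]$ for $i\le j$. Let $W_\nu$ be the set of $x$ in the fixed ball such that, for each $i\le j$, the polynomial $Q_{i,\nu}(X_i,x_{>i})$ is non-zero and has a root in $K$ within $\delta_\nu^{b_i}$ of $x_i$. Integrating over $x_1$ first, then $x_2$, and so on, gives
\[
\vol W_\nu=O(\delta_\nu^{b_1+\dots+b_j})=o(\vol Y_\nu).
\]
There are countably many data. So we can choose $y_\nu\in Y_\nu$ such that, for each datum, $y_\nu\notin W_\nu$ for all large $\nu$.

Let $a_i^0\in[0,\infty]$ be the infimum of the reals $a$ with $\dep(y_i/E(y_{>i}))\le a\lambda$. If $\sum_{i\le j}a_i^0>\kappa$, choose rationals $b_i<a_i^0$ with sum greater than $\kappa$. Then $v(y_i-c_i)>b_i\lambda$ for some $c_i$ algebraic over $E(y_{>i})$. Equations for the $c_i$ give a datum with $y_\nu\in W_\nu$ for almost all $\nu$, which is impossible. So $\sum_{i\le j}a_i^0\le\kappa$, and we take $a_i=a_i^0+\varepsilon/j$.
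\end{proof}

\subsection{Polynomials without common zeros}

In the following proposition the condition on $\Lambda$ does not involve $n$.

\begin{prop}\label{prop:H2}
Let $(G,H)$ be an admissible pair over $K$ in $n$ variables, of degrees at most $d$. Let $\pi\colon k^n\to k^{n-q}$ forget the first $q$ coordinates. Let $\kappa>0$ and
\[
\Lambda>d^{q+1}e^{(\kappa d+q)/e}.
\]
Then there is $\delta_0>0$ such that
\[
\vol\pi\big\{x\in B_R:\ \norm{G(x)}\le\delta R^d,\ \norm{H(x)-u}\le\delta R^d\big\}\le\delta^\kappa R^{n-q}
\]
whenever $R\ge1$, $\norm u\le\delta_0$ and $0<\delta\le\delta_0R^{-\Lambda}$.
\end{prop}

\begin{proof}
Otherwise the estimate fails for some $R_\nu,u_\nu,\delta_\nu$ with $\norm{u_\nu}\le1/\nu$ and $\delta_\nu\le R_\nu^{-\Lambda}/\nu$. Let $S_\nu$ be the corresponding set in braces. Choose $t_\nu\in k$ such that $\abs{t_\nu}R_\nu$ is at most $1$ and bounded away from $0$. Put $\tau=v(t)$ and $\lambda=v(\delta)$. Then
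\[
\tau\ge0,\qquad\lambda>0,\qquad\lambda\ge\Lambda\tau,\qquad v(u)>0.
\]

The set $t_\nu S_\nu$ lies in $B_1$. Cover the unit ball of $k^q$ by $O(\delta_\nu^{-q/d})$ balls of radius $\delta_\nu^{1/d}$. For one of these balls, with center $z^0_\nu$ say, the points of $t_\nu S_\nu$ whose first $q$ coordinates lie in it project onto a set $Y_\nu$ of measure at least $C^{-1}\delta_\nu^{\kappa+q/d}$.

Let $k_0\subset K$ be a countable field over which $(G,H)$ is admissible. Let $E_0\subset\Omega$ be generated by $k_0,t,u,z^0$ and an element $\sigma$ with $v(\sigma)=\lambda/d$. Take $y$ from Lemma \ref{lem:generic} for $E_0$. Choose $z$ with $(z_\nu,y_\nu)\in t_\nu S_\nu$ and $v(z-z^0)\ge\lambda/d$. Apply Lemma \ref{lem:thin} to $y$, $\sigma$ and $E_0$, and put $E=E_0(\eta)$.

For any $\varepsilon>0$, the two lemmas give numbers $a_i$ with $\dep(y_i/E(y_{>i}))\le a_i\lambda$ for all $i$, such that
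\[
a_i=1/d\quad(i>j),\qquad a_1+\dots+a_j\le\kappa+q/d+\varepsilon.
\]
Every $a_i$ is at least $1/d$, because $\eta_i\in E$ and $v(y_i-\eta_i)=\lambda/d$.

Finally adjoin $q$ more Gauss variables $\zeta'$, and put $\xi=(z+\sigma^d\zeta',\,y)$. The first $q$ coordinates of $\xi$ satisfy \eqref{eq:depth} with exponent $1$. The polynomials $t^dG(X/t)$ and $t^d(H(X/t)-u)$ have coefficients with $v\ge0$. Their values at $(z,y)$ have $v\ge\lambda$, and therefore so do their values at $\xi$. Thus Proposition \ref{prop:key} applies, with center $(z^0,\eta)$. Since $x\le e^{x/e}$ for all real $x$, the product occurring there is
\[
d^{q+1}\prod_{i\le j}(da_i)\le d^{q+1}e^{(\kappa d+q+\varepsilon d)/e}.
\]
For small $\varepsilon$ we get $\lambda\le\Lambda'\tau$ with $\Lambda'<\Lambda$. Together with $\lambda\ge\Lambda\tau$ this forces $\tau=0$, and then $\lambda\le0$, a contradiction.
\end{proof}

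\subsection{Forms with a small zero locus}

The next estimate is needed for Theorem \ref{thm:rational}. It is the counterpart, over any local field, of the lower bound of \cite{dFEM1} for the log canonical threshold of a homogeneous ideal. The empty set has infinite codimension.

\begin{prop}\label{prop:forms}
Let $Q$ be a finite family of forms of degree $D_0$ on $k^m$, whose common zero locus in $K^m$ has codimension at least $j$. If $\kappa>0$ and $\kappa D_0<j$, then
\[
\vol\{x\in B_1:\norm{Q(x)}\le\delta\}=O(\delta^\kappa).
\]
\end{prop}

\begin{proof}
The case $D_0=0$ is trivial. Otherwise choose linear coordinates $(z,y)\in k^j\times k^{m-j}$ such that the forms $Q(Z,0)$ vanish on $K^j$ only at the origin. Let $k_0$ be the field generated by the coefficients of $Q$. There is $N$ such that every form in $Z$ of degree at least $N$ lies in the ideal of the $Q(Z,0)$. So the forms of degree $i$ over $k_0$ have a basis of products $Q(Z,0)^\beta Z^\alpha$ with $\abs\alpha\le N$ and $D_0\abs\beta+\abs\alpha=i$.

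Suppose the estimate fails along a sequence $\delta_\nu\to0$. Put $\lambda=v(\delta)$ and choose $\sigma$ with $v(\sigma)=\lambda/D_0$. Lemma \ref{lem:generic} gives a point $(z,y)$ with $v(z,y)\ge0$ and $v(Q(z,y))\ge\lambda$, such that $z$ satisfies \eqref{eq:depth} over $E=k_0(\sigma,y)$ with $\sum a_i<j/D_0$.

The polynomials $\sigma^{D-i}Q(Z,y)^\beta Z^\alpha$, for $i\le D$, form a basis of the polynomials of degree at most $D$ in $Z$. By triangularity in the degree, their determinant has valuation $\lambda\sum_{\abs\alpha\le D}(D-\abs\alpha)/D_0$. Their values at $z$ have $v\ge(D-N)\lambda/D_0$. Lemma \ref{lem:det} now gives
\[
\sum_{\abs\alpha\le D}a\cdot\alpha\ \ge\sum_{\abs\alpha\le D}\frac{\abs\alpha-N}{D_0}.
\]
Each $\alpha_i$ has mean $D/(j+1)$ in these sums. Letting $D\to\infty$ we get $\sum a_i\ge j/D_0$, a contradiction.
\end{proof}

\section{Proof of the growth estimates}

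\subsection{Proof of Theorem \ref{thm:main} a)}

Fix $J$ and an index $i\le r$. Put $w_i=1$, and regard the other $w_l$ as $r-1$ new variables. Let $G$ be the family of components of $\sum w_l\,df_l(x)$, and let $H=\ff-\cc$. These polynomials have degree at most $d$.

If $\cc$ is geometrically non-critical, then $(G\cup H,\emptyset)$ is admissible by the Nullstellensatz, and we take $\cc'=\cc$ below. If $\cc$ is outside the Zariski closure of the critical values on $K^m$, then $(G,H)$ is admissible, again by the Nullstellensatz. In that case we allow any $\cc'$ near $\cc$, and take $u=\cc'-\cc$.

Apply Proposition \ref{prop:H2} to the projection that forgets $w$ and the coordinates in $J$, with
\[
q=2r-1,\qquad\kappa=r+\frac1{2d},\qquad\Lambda=d^{2r}e^{r(d+2)/e}.
\]
This is allowed because $\kappa d+q<r(d+2)$. Choose one $\delta_0\le1$ for all $J$ and $i$, and put $\delta_1=\delta_0R^{-\Lambda}$. Let
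\[
S_\delta=\{x\in L_{\cc'}\cap B_R:\norm{\nabla\ff(x)}\le\delta^r\}.
\]
By Lemma \ref{lem:lagrange}, $\vol\pi_J(S_\delta)\le r\delta^\kappa R^{m-r}$ for $\delta\le\delta_1$. So \eqref{eq:basic} gives
\[
\mu_{\cc'}(B_R\setminus S_{\delta_1})=O(\delta_1^{-r}R^{m-r}),\qquad
\mu_{\cc'}(S_\delta\setminus S_{\delta/2})=O(\delta^{\kappa-r}R^{m-r}).
\]
Summing over $\delta=2^{-l}\delta_1$, $l\ge0$, we obtain $\mu_{\cc'}(B_R)=O(R^{m-r+r\Lambda})$. \qed

\subsection{Reduction to a bounded number of variables}

The \emph{strength} of a form is the least number of products of two forms of lower degree whose sum it is. It is infinite for a non-zero linear form. The strength of a family is the least strength of a non-trivial linear combination of members of equal degree. We use three known facts.
\begin{enumerate}
\item[(i)] A bounded number of forms of degree at most $d$ over $k$ lie in an algebra $k[g_1,\dots,g_s]$ generated by a bounded number of forms of degree at most $d$, whose strength exceeds any prescribed function of $s$ \cite[Proposition 3.8]{BDS1}.
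\item[(ii)] If $k$ has characteristic $0$ or $[k:k^p]$ is finite, as is the case for local fields, then a family of given degrees has strength over $K$ as large as we like once its strength over $k$ is large enough (\cite[Theorem 3.5]{BDS1}, \cite{BDS2}).
\item[(iii)] Given $j$, a family of given degrees and of large enough strength over $K$ is a regular sequence, and the scheme it defines is non-singular in codimension $j$ \cite[Theorem A]{AH}.
\end{enumerate}
None of the bounds in these statements depends on the number of variables.

\begin{lem}\label{lem:small}
Given $k,r,d$ and a function $\Phi\colon\mathbb N\to\mathbb N$, there is $s_0$ with the following property. Every $\ff$ can be written as $\varphi\circ g$, where $g=(g_1,\dots,g_s)$ consists of $s\le s_0$ forms of degrees between $1$ and $d$, the polynomial map $\varphi\colon k^s\to k^r$ has degree at most $d$, and the zero locus $\Sigma\subset K^m$ of $\nabla g$ has codimension at least $\Phi(s)$.
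\end{lem}

\begin{proof}
Apply (i)--(iii) to the homogeneous components of positive degree of the $f_i$, with $j=\Phi(s)$. Discarding the monomials of $\varphi$ that have degree greater than $d$ in $x$, we may assume $\deg\varphi\le d$. The set $\Sigma\cap\{g=0\}$ is the singular locus in (iii), so it has codimension at least $s+\Phi(s)$ in $K^m$. Since $\Sigma$ is a cone, cutting it by $s$ forms of positive degree lowers its dimension by at most $s$.
\end{proof}

For the map $\varphi$ we need a version of Greenberg's theorem \cite{Gre} that is uniform in the coefficients. We prove it by the ultraproduct method of \cite{BDLD}. The distance to the empty set is infinite.

\begin{lem}\label{lem:uniform}
Given $k,s,r,d$, there is an integer $\alpha\ge1$ such that, for every polynomial map $\varphi\colon k^s\to k^r$ of degree at most $d$ and every $\cc$,
\[
\mu_{\varphi,\cc'}\{y\in B_T:\dist(y,Z)>1/T\}\le T^\alpha\qquad(T\ge T_0(\varphi,\cc))
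\]
in each of the following cases:
\begin{enumerate}
\item[a)] $\cc'=\cc$, and $Z\subset k^s$ is the set of critical points of $\varphi$ on $\varphi^{-1}(\cc)$;
\item[b)] $\cc'$ is arbitrary, and $Z\subset k^s$ is the set of all critical points of $\varphi$;
\item[c)] $k$ has characteristic $0$, $\cc'=\cc$, and $Z\subset k^s$ is the set of points having no neighborhood of finite $\mu_{\varphi,\cc}$-measure.
\end{enumerate}
\end{lem}

\begin{proof}
Fix one of the cases. Suppose that for each $\nu$ there are $\varphi_\nu,\cc_\nu$ for which the estimate with $\alpha=\nu$ fails for arbitrarily large $T$. They define $\varphi,\cc$ over the ultrapower ${}^*k$ of $k$. Let $k_0\subset{}^*k$ be a countable field containing their coefficients. In characteristic $p$, let $\varpi$ be a uniformizer of $k$, so that each $x\in{}^*k$ is uniquely of the form $\sum_{i<p}\varpi^ix_i^p$. We then take $k_0$ to contain $\varpi$ and to be closed under the maps $x\mapsto x_i$.

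As $k_0$ is countable, we can choose values $T_\nu\ge2$ at which the estimate fails, so large that $k_0$ lies in
\[
\mathcal O=\{x\in{}^*k:\text{ for some $N$, }\abs{x_\nu}\le T_\nu^N\text{ for almost all }\nu\}.
\]
This is a valuation ring. Its maximal ideal $\mathfrak m$ consists of the $x$ such that, for every $N$, $\abs{x_\nu}\le T_\nu^{-N}$ for almost all $\nu$. It is henselian: for $k=\mathbb R$ it is convex in a real closed field, and otherwise it is a coarsening of a henselian valuation ring. Let $Y_\nu$ be the set whose measure exceeds $T_\nu^\nu$, intersected with the smooth part of the fiber. It suffices to find $y_\nu\in Y_\nu$ and $y'_\nu\in Z_\nu$, for almost all $\nu$, with $y'\equiv y\pmod{\mathfrak m}$.

\emph{Cases a) and b).} By \eqref{eq:basic} there is $y_\nu\in Y_\nu$ with $\norm{\nabla\varphi_\nu(y_\nu)}\le CT_\nu^{s-\nu}$, where $C$ is independent of $\nu$. So the residue $\bar y$ of $y$ satisfies the equations over $k_0$ that define $Z$.

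The extension $k_0(\bar y)/k_0$ is separable. Indeed, in characteristic $p$ we have $k_0^{1/p}=k_0(\varpi^{1/p})$, while $\varpi$ is not a $p$-th power in $\mathcal O/\mathfrak m$, because $\abs{\varpi-x^p}\ge\abs\varpi$ for all $x\in k$. Lift a separating transcendence basis to $\mathcal O$, and then lift a primitive element by Hensel's lemma. This gives a $k_0$-embedding $k_0(\bar y)\to\mathcal O$ that is a section of the residue map. Let $y'$ be the image of $\bar y$.

\emph{Case c).} Let $X^\circ$ be the smooth $k_0$-variety on which $\varphi=\cc$ and $\nabla\varphi\ne0$. Let $\omega$ be the top form on it that defines the canonical measure. By Hironaka's theorem \cite{Hir}, $X^\circ$ is dense and open in a smooth variety $X$ that has a proper map $\psi\colon X\to\mathbb A^s$ extending the inclusion, and whose boundary $X\setminus X^\circ$ has simple normal crossings. Thus $X$ is covered by finitely many affine open sets $U$, with \'etale coordinates $t=(t_1,\dots,t_{s-r})$, such that
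\[
U\setminus X^\circ\subset\Big\{\prod t_i=0\Big\},\qquad\omega=u\prod t_i^{a_i}\,dt,
\]
where $u$ is a unit and $a_i\in\mathbb Z$. For each $U$, fix generators of its coordinate ring that include $u$ and the $t_i$.

All these data are defined over a finitely generated subring of $k_0$. So for almost all $\nu$ they specialize to data of the same kind for $\varphi_\nu,\cc_\nu$, with the same $a_i$ and with a common bound for the fibers of $t$. Consider the points of $X^\circ_\nu(k)$ lying in some $U_\nu$ at which all generators have absolute value at most $T_\nu^N$, and $\abs{t_i}\ge T_\nu^{-N}$ whenever $a_i<0$. They form a set of measure at most $T_\nu^{CN}$, with $C$ independent of $\nu$ and of $N\ge1$. Choose $y_\nu\in Y_\nu$ outside this set for $N=\lfloor\nu/C\rfloor$.

By properness $y$ extends to an $\mathcal O$-point of $X$. This point lies in some $U$, since $\mathcal O$ is local. By the choice of $y_\nu$, we have $t_i(y)\in\mathfrak m$ for some $i$ with $a_i<0$. Hensel's lemma gives $y''\in U(\mathcal O)$, congruent to $y$, with $t_i(y'')=0$. Since $\abs{t_i}^{a_i}$ is not integrable at $0$, we can take $y'=\psi(y'')$.
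\end{proof}

\begin{lem}\label{lem:lift}
Let $g\colon k^m\to k^s$ have degree at most $d$, put $w=2sd$, and let $T$ be large in terms of $g$. Suppose $x\in B_T$, $\norm{\nabla g(x)}\ge1/T$ and $\norm{y'-g(x)}\le T^{-5w}$. Then $y'=g(x')$ for some $x'$ at which $g$ is submersive, with $\norm{x'-x}\le T^{-3w}$.
\end{lem}

\begin{proof}
Let $A$ be an $s\times s$ block of $dg(x)$ with $\abs{\det A}\ge1/T$. By Cramer's rule, $A^{-1}$ has operator norm at most $T^w$. Let $h$ range over the ball of radius $T^{-3w}$ in the corresponding coordinate subspace. The map $h\mapsto h-A^{-1}(g(x+h)-y')$ moves $0$ by at most $T^{-4w}$. Its Lipschitz constant and its derivative are $O(T^{d-2w})$. So it is a contraction of the ball, and at its fixed point $h$ the same block of $dg(x+h)$ is invertible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rational}}

For each $s$, take $\alpha$ from Lemma \ref{lem:uniform}, and put
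\[
w=2sd,\qquad\kappa=6w\alpha+s+2,\qquad\Phi(s)=sd\kappa.
\]
Write $\ff=\varphi\circ g$ as in Lemma \ref{lem:small}; necessarily $s\ge r$. Let $Z$ be the set in the case of Lemma \ref{lem:uniform} that bears the same letter as the assertion being proved. Let $\cc'=\cc$ in a) and c), and let $\cc'$ be close to $\cc$ in b).

The components of $\nabla g$ are forms of one degree, which is less than $sd$. So Proposition \ref{prop:forms} applies to them with this $\kappa$. Moving $s$ coordinates of a point of $B_1$ by at most $\delta\le1$ changes $\nabla g$ by $O(\delta)$. Using this and homogeneity, we get for every set $J$ of $s$ coordinates
\begin{equation}\label{eq:gsmall}
\vol\pi_J\{x\in B_R:\norm{\nabla g(x)}\le\delta\}=O(R^{m-s}\delta^{\kappa-s})\qquad(R\ge1,\ \delta\le1).
\end{equation}
The locus $\Sigma$ has codimension greater than $r$, so its projections to $k^{m-r}$ are null. By \eqref{eq:basic}, it has $\mu_{\cc'}$-measure zero.

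Put $X(T)=\{x\in B_R:\norm{\nabla g(x)}\ge1/T\}$ for $T\ge T_1R$, where $T_1$ is a large constant. We claim that if $x\in X(T)\cap L_{\cc'}$, then no point $y'\in Z$ lies within $T^{-5w}$ of $g(x)$. If one did, take $x'$ from Lemma \ref{lem:lift}.
\begin{itemize}
\item In case a), $x'$ is a critical point of $\ff$ on $L_\cc$.
\item In case b), $x'$ is a critical point of $\ff$ with $\norm{\ff(x')-\cc'}=O(T^{d-3w})$, so that $\ff(x')$ is a critical value close to $\cc$.
\item In case c), \eqref{eq:fubini} shows that every neighborhood of $x'$ has infinite $\mu_\cc$-measure.
\end{itemize}
Each of these contradicts the hypothesis, which proves the claim.

By Lemma \ref{lem:uniform}, with $T^{6w}$ in place of $T$, the set $g(X(T)\cap L_{\cc'})$ has $\mu_{\varphi,\cc'}$-measure at most $T^{6w\alpha}$. By \eqref{eq:basic} for $g$ and by \eqref{eq:gsmall}, we have, uniformly in $y$,
\[
\mu_{g,y}(X(T))=O(TR^{m-s}),\qquad\mu_{g,y}(X(2T)\setminus X(T))=O(T^{1+s-\kappa}R^{m-s}).
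\]
Therefore \eqref{eq:fubini} gives
\[
\mu_{\cc'}(X(T_1R))=O(R^{m-s+6w\alpha+1}),\qquad\mu_{\cc'}(X(2T)\setminus X(T))=O(T^{-1}R^{m-s}).
\]
Sum over $T=2^lT_1R$, $l\ge0$. Since $s\ge r$, we may take $\gamma'$ to be the maximum of $6w\alpha+1$ over $s\le s_0$. \qed

\section{Examples}

\begin{ex}
Let $f=(xy-1)(xy-1-y^2)$. Its only critical value over $K$ is $1$. On the component $xy=1$ of $L_0$ the canonical measure is $\abs y^{-3}dy$. Hence $\mu_0(B_R)\ge C^{-1}R^2$ for large $R$, and $\gamma=0$ fails over every $k$.
\end{ex}

Larger exponents come from the following construction.

\begin{lem}\label{lem:linear}
Let $G=(G_1,\dots,G_s)$ be polynomials in $n$ variables without common zero in $k^n$. Define $\ff$ on $k^m$, $m=n+rs$, by $f_j(x,y)=\sum_iy_{ji}G_i(x)$. Then $\ff$ has no critical point in $k^m$, and none in $K^m$ if $G$ has no common zero in $K^n$. Moreover
\[
\mu_{\bf0}(B_R)\ge C^{-1}R^{m-r-n}\int_{B_R}\norm{G(x)}^{-r}dx\qquad(R\ge1).
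\]
\end{lem}

\begin{proof}
The minor for the variables $y_{1i},\dots,y_{ri}$ is $G_i(x)^r$. Partition $k^n$ according to the first $i$ with $\abs{G_i(x)}=\norm{G(x)}$. If the other $r(s-1)$ coordinates of $y$ have absolute value at most $R/s$, then the solution of $\ff={\bf0}$ has $\abs{y_{ji}}\le R$. Integrate the density $\abs{G_i(x)}^{-r}$ over these points.
\end{proof}

\subsection{Monomial curves of effective degree $e$}

The Masser--Philippon equations $x_i=x_{i-1}^3$, raised to a high power, would give Theorem \ref{thm:main} b) with $(\log3)/3$ in place of $1/e$. To reach $1/e$ we need equations that behave as if the exponent $3$ were $e$. We construct them by working along a flag, an idea used by Ito \cite{Ito} to estimate Seshadri constants.

Fix integers $n\ge1$ and $b\ge2$, and put $N=n+b$. Define
\[
w_0=1,\qquad w_i=\lfloor ew_{i-1}\rfloor\quad(1\le i\le n),\qquad w_i=2w_{i-1}\quad(n<i\le N),
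\]
and put $a=w_N$. By induction $w_i-\frac1{e-1}\ge e^i\big(1-\frac1{e-1}\big)$ for $i\le n$, so $a\ge4w_n\ge e^n$. In $k[X_0,\dots,X_N]$ put $u_i=X_i-X_0^{w_i}$, $I_i=(u_1,\dots,u_i)$ and $I=I_N$, with $u_0=0$ and $I_0=0$.

\begin{lem}\label{lem:curve}
For every $\ell\ge1$ there are $P_1,\dots,P_N\in I^\ell$, of degree at most $(e+2^{-b})\ell+(N+1)a$, with $P_i\equiv u_i^\ell\pmod{I_{i-1}}$. In particular their common zero locus over $K$ is the curve $u_1=\dots=u_N=0$.
\end{lem}

\begin{proof}
For $i>n$ take $P_i=(X_i-X_{i-1}^2)^\ell$. To treat $i\le n$, give each $X_j$ the weight $w_j$, and let $\deg'$ denote the degree in $X_0,\dots,X_{N-1}$.

For $1\le j\le N$ and $h\ge0$, expand $u_j^h$ by the binomial theorem. Replace each $X_0^{lw_j}$ by $X_{j-1}^gX_0^{g'}$, where $lw_j=gw_{j-1}+g'$ and $0\le g'<w_{j-1}$. The resulting polynomial $U_{j,h}$ is homogeneous of weight $hw_j$ and congruent to $u_j^h$ modulo $u_{j-1}$. Since $w_j\le ew_{j-1}$, it has $\deg'U_{j,h}\le eh+a$. For $\beta\in\mathbb N^N$ put $U_\beta=\prod_jU_{j,\beta_j}$.

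The polynomial ring is free over $k[X_N]$, with basis $X_0^gu^\beta$ for $0\le g<a$ and $\beta\in\mathbb N^N$. The ideal $I^\ell$ is spanned by the basis elements with $\abs\beta\ge\ell$. The ideal $I_{i-1}$ is spanned by those with $(\beta_1,\dots,\beta_{i-1})\ne0$. By the congruences above, $X_0^gU_\beta-X_0^gu^\beta$ involves only basis elements whose exponent is lexicographically greater than $\beta$. Hence the polynomials
\[
X_0^gU_\beta\qquad\big(g<a,\ \ \abs\beta<\ell,\ \ (\beta_1,\dots,\beta_{i-1})\ne0\big)
\]
lie in $I_{i-1}$ and span it over $k[X_N]$ modulo $I^\ell$.

As $U_{i,\ell}-u_i^\ell\in I_{i-1}$, there is a $k[X_N]$-linear combination $W$ of these polynomials such that $P_i=U_{i,\ell}-W$ lies in $I^\ell$. We may take $W$ homogeneous of weight $\ell w_i$. Then $\deg'P_i\le e\ell+(N+1)a$, and the degree of $P_i$ in $X_N$ is at most $\ell w_i/w_N\le2^{-b}\ell$.
\end{proof}

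\subsection{Proof of Theorem \ref{thm:main} b)}

We may assume $\varepsilon<1/e$. Choose $b$, and then $n$, so large that
\[
\frac{n}{N(e+2^{-b})}>\frac1e-\frac\varepsilon2 .
\]
For large $d$, put
\[
\ell=\Big\lfloor\frac{d-1-(N+1)a}{e+2^{-b}}\Big\rfloor,\qquad B=\Big\lfloor\frac{r\ell-2}{N}\Big\rfloor.
\]
Take variables $z,x_0,\dots,x_{BN}$; there are at most $r\ell$ of them. Let $G$ consist of $(zx_0-1)^\ell$, of $x_{BN}^\ell$, and of the polynomials of Lemma \ref{lem:curve} in each of the $B$ blocks $(x_{(l-1)N},\dots,x_{lN})$. All of these have degree at most $d-1$. A common zero over $K$ would have $x_0^{a^B}=x_{BN}=0$ and $zx_0=1$, so there is none.

Let $R$ be large and $\rho=R^{-a^B}$. Consider the region where $\abs z$ is at most $R$ and comparable to $R$, and where $zx_0-1$ and the polynomials $u_i$ of all blocks have absolute value at most $\rho$. Its volume is at least $C^{-1}\rho^{BN+1}$. On it all the $x_i$ are bounded, and $x_{lN}=O(R^{-a^l})$ by induction on $l$. Hence $\norm G=O(\rho^\ell)$ there, and
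\[
\int_{B_R}\norm G^{-r}\ge C^{-1}\rho^{BN+1-r\ell}\ge C^{-1}R^{a^B}.
\]
Let $\ff$ be the map of Lemma \ref{lem:linear}. Every growth exponent of $\mu_{\bf0}$ is at least $a^B-r\ell\ge e^{nB}-rd$. Now $nB\ge(n/N)\,r(\ell-2-N)$, which exceeds $(1/e-\varepsilon/2)rd$ once $d$ is large in terms of $\varepsilon$ alone. The theorem follows. \qed

\subsection{Critical points outside $k^m$}

\begin{prop}\label{prop:worse}
Let $j\ge7$. Put $M=j^2-1$ if $k$ is non-archimedean, and $M=2^{j-1}$ if $k=\mathbb R$. There is a polynomial of degree at most $8j+1$, without critical points over $k$, for which $\mu_0$ has no growth exponent smaller than $2^M$.
\end{prop}

\begin{proof}
Let $F$ be a form of degree at most $j$ in $M+1$ variables whose only zero over $k$ is the origin. For $k=\mathbb R$ take a sum of squares. Otherwise take the reduced norm of a central division algebra of dimension $j^2$, as in \cite[\S3]{TVVW}. Put
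\[
P(z)=F(z_0z_1-1,\ z_2-z_1^2,\ \dots,\ z_M-z_{M-1}^2,\ z_M),
\]
\[
G=\big((x_1-P(z))^4,\ (x_2-x_1^2)^{4j},\ \dots,\ (x_j-x_{j-1}^2)^{4j},\ x_j^{4j}\big).
\]
Then $P$ has no zero over $k$, so neither has $G$, and $\deg G\le8j$.

Put $\sigma=R^{-2^{M-1}}$ and $\rho=\sigma^{2^{j-1}}$. Since $M\le2^{j-1}$, we have $\rho\le\sigma^M$. Consider the region where $\abs{z_0}$ is at most $R$ and comparable to $R$, the first $M$ arguments of $F$ have absolute value at most $\sigma$, $\abs{x_1-P(z)}\le\rho^j$, and $\abs{x_{i+1}-x_i^2}\le\rho$ for all $i<j$. Its volume is at least $C^{-1}\sigma^M\rho^{2j-1}\ge C^{-1}\rho^{2j}$. On it we find in turn $z_M=O(\sigma)$, $x_1=O(\sigma)$, $x_j=O(\rho)$ and $\norm G=O(\rho^{4j})$. So $\int_{B_R}\norm G^{-1}\ge C^{-1}\rho^{-2j}$. By Lemma \ref{lem:linear} with $r=1$, every growth exponent is at least $j2^{j+M-1}-(M+1+j)\ge2^M$.
\end{proof}

\subsection{Almost all fibers}

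Large exponents occur only over a null set of values.

\begin{prop}
For every $\ff$ and almost every $\cc$, we have $\mu_\cc(B_R)=O(R^{m-1}\log^2R)$ as $R\to\infty$.
\end{prop}

\begin{proof}
After a linear change of coordinates, $f_1$ is a non-constant polynomial in $x_1$ with constant leading coefficient. For fixed $C$, the set $\{\abs{f_1}\le C\}$ then meets each line parallel to the $x_1$-axis in a set of bounded measure. Hence
\[
\int_{\norm\cc\le C}\mu_\cc(B_R)\,d\cc\le\vol\{x\in B_R:\norm{\ff(x)}\le C\}=O(R^{m-1}).
\]
So $\sum_{l\ge1}l^{-2}2^{-l(m-1)}\mu_\cc(B_{2^l})$ is finite for almost every $\cc$.
\end{proof}

\begin{rem}
The exponent $m-1$ cannot be lowered. For $\ff=(x^Ny_1,\dots,x^Ny_r)$ with $N\ge2$, and any $\cc\ne{\bf0}$, the measure $\mu_\cc$ is $\abs x^{-Nr}dx$. Thus $\mu_\cc(B_R)$ has the order of $R^{m-1-1/N}$. In particular, for $r\ge2$ the exponent $\gamma=0$ can fail for almost every value.
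\end{rem}

\end{document}
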